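# Colour Reconnection and Unitarity in W Pair Events

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colour reconnection in hadronic W pair events is studied with the unitarity of hadronization as the only dynamical input, in the limit of a W lifetime short on the hadronic scale. An exact sum rule links W pair events to four-quark Z decays. Independent string fragmentation, the null hypothesis of the LEP searches, is shown to violate positivity. For four quarks with two string topologies, all allowed reconnection probabilities are determined. Their mean over the two pairings is at least 2.86%, and is the same in W pair events and in Z decays.

## 1 Introduction

Colour reconnection (CR) is a change, during hadronization, in which partons are joined by strings. Its simplest laboratory is $e^+e^-\to W^+W^-\to q_1\bar q_2q_3\bar q_4$. The two W bosons decay about 0.1 fm apart, well inside one hadronic radius, and the strings (12)(34) may be replaced by (14)(32).

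The 2001 review of the LEP2 searches [1] found that multiplicities exclude only extreme models, and that the particle flow results were inconclusive. The final LEP combination [2] disfavours the absence of CR at 2.8 standard deviations. In the skI model it prefers $k_I=1.26^{+0.84}_{-0.64}$, a reconnection probability of 51% at 189 GeV. Searches in Z decays [3] have been carried over to W pairs only through models.

Two questions thus remain: whether CR must occur, and whether Z decays constrain it independently of a model. Both are answered here in the affirmative, under the assumption stated in section 2. Section 3 treats hadron distributions, section 4 reconnection probabilities, section 5 the particle flow, and section 6 events with more strings. No new data or simulations are used.

## 2 Theoretical aspects of colour states and hadronization

Gustafson, Pettersson and Zerwas [4] noted that $q_1\bar q_4$ is a colour singlet with probability 1/9. Sjöstrand and Khoze [5] tied reconnection instead to the overlap of the strings in space-time (skI, skII). Other models accept only reconnections that shorten the strings [6]. Christiansen and Sjöstrand [7] leave open whether colour counting or dynamics sets the rate.

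The closest earlier work is that of Plätzer [8], who writes hadronization as an operator in colour space, and of Bierlich [9], who compares the colour states of W pairs and of gluon splitting. Reconnection probabilities were built from colour overlaps in [10]. The inequalities used below come from quantum state discrimination [11]. To my knowledge, their consequences for CR have not been derived before.

For $N$ colours define

$$c=\sin\alpha=1/N,\qquad s=\cos\alpha=\sqrt{1-1/N^2}.$$

Let the two W systems have colour tensors $X_{12}$ and $Y_{34}$. These are matrices in the quark and antiquark indices, and may carry any number of gluon indices. Normalize them to $\mathrm{Tr}\,XX^\dagger=\mathrm{Tr}\,YY^\dagger=1$, with gluon indices summed. Schur's lemma then gives $XX^\dagger=Y^\dagger Y=\mathbb 1/N$. Consider the states

$$A=X_{12}Y_{34},\qquad B=\delta_{14}(YX)_{32}.$$

Since $\mathrm{Tr}[(YX)^\dagger YX]=1/N$, both are unit vectors and $\langle A|B\rangle=c$. The Fierz identity gives two more unit vectors,

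$$A'=\frac{A-cB}{s}=\frac2s\,T^d_{14}(YT^dX)_{32},\qquad B'=\frac{B-cA}{s}=\frac2s\,(T^dX)_{12}(YT^d)_{34}.\tag{1}$$

They arise when a gluon splits inside a single boson decay. The pairs $(A',B)$ and $(A,B')$ are orthonormal bases of the same plane. All four states have the form $v(\phi)=A'\cos\phi+B\sin\phi$, as listed in table 1.

*Table 1. The four colour states. Topology $a$ has strings $(1\ldots2)(3\ldots4)$, and topology $b$ has strings $(14)(3\ldots2)$.*

| State | Produced in | Leading-colour topology | $\phi$ |
|---|---|---|---|
| $A$ | WW, pairs (12), (34) | $a$ | $\alpha$ |
| $B$ | WW, pairs (14), (32) | $b$ | $\pi/2$ |
| $A'$ | Z decay, $g\to q_1\bar q_4$ | $a$ | $0$ |
| $B'$ | Z decay, $g\to q_3\bar q_4$ | $b$ | $\pi/2+\alpha$ |

Without gluons these are the exact tree-level states, the two quark pairs in the Z decay having different flavours. With gluons they are the single colour orderings that a parton shower passes on. Any four distinct directions occur in all four processes, after a Lorentz transformation and at a suitable collision energy.

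The dynamical assumption is the following.

**(H)** Fix the directions of the partons resolved at a scale $\mu$ of order $\Gamma_W$. The probability that the soft hadrons fall in a class $G$ of final states depends on the hard process only through the unit colour vector $v$:

$$p_v(G)=\langle v|E(G)|v\rangle,\qquad E(G)\ge0,\qquad E(\text{all})=\mathbb 1,\tag{2}$$

with $E$ additive over disjoint classes.

This is the soft function of QCD factorization [8, 12], taken with a physical cut-off. If $V$ evolves the colour sources into hadrons and $\Pi_G$ projects on the class, then $E(G)=V^\dagger\Pi_GV$, and the last condition is unitarity. Soft hadrons do not resolve the energy, spin or flavour of the fast partons.

Gluons harder than $\Gamma_W$ are emitted independently by the two W bosons [5], so a WW event enters (2) as a product of two singlets. For real W bosons this description has corrections of order $\alpha_s(\Gamma_W)$ and $\Lambda/\Gamma_W$, with $\Lambda$ the hadronic scale. They are not computed here, and "exact" will mean exact given (H).

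## 3 Analysis of hadron distributions

**Result 1.** For every class of final states,

$$p_A-p_B=p_{A'}-p_{B'},\tag{3}$$

$$\left|\sqrt{p_A}-s\sqrt{p_{A'}}\right|\le c\sqrt{p_B}.\tag{4}$$

For every partition into classes $G_k$,

$$\sum_k\sqrt{p_A(G_k)\,p_B(G_k)}\ge c.\tag{5}$$

*Proof.* Both $p_A+p_{B'}$ and $p_B+p_{A'}$ equal the trace of $E(G)$ on the plane, which gives (3). The map $v\mapsto\sqrt{p_v}$ is a seminorm and $A=sA'+cB$, which gives (4). Finally $c=\sum_k\langle A|E(G_k)|B\rangle$, and the Cauchy–Schwarz inequality gives (5). ∎

The sum rule (3) is linear. It therefore also holds for soft multiplicities, spectra and the particle flow in any angular region.

**Result 2.** Three samples with colour angles $\phi_1,\phi_2,\phi_3$, distinct modulo $\pi$, determine the WW distribution:

$$p_A=\sum_{k=1}^3p_{v(\phi_k)}\prod_{j\ne k}\frac{\sin(\alpha-\phi_j)}{\sin(\phi_k-\phi_j)}.\tag{6}$$

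*Proof.* Regarded as functions of the angle of $A$, both sides are quadratic forms in its cosine and sine. They agree on three distinct lines, so they are equal. ∎

All three samples can be taken from Z decays into four quarks with no gluon above $\mu$. Two of them are $A'$ and $B'$, with the gluon splitting at a scale near $\mu$.

A third is obtained when the splitting occurs at a higher scale $Q$. At leading logarithmic accuracy the colour vector evolves with the operator $-(\alpha_s/\pi)\sum_{i<j}T_i\!\cdot\!T_j\ln s_{ij}$ [12], where $s_{ij}=2p_i\cdot p_j$. Use colour conservation, the identity $-T_1\!\cdot\!T_2=\frac N2|A\rangle\langle A|-\frac1{2N}$, and its analogue for $T_1\!\cdot\!T_4$. Up to normalization and a phase,

$$v\to\exp\left[-\frac N{2\pi}\int_\mu^Q\frac{dk}k\,\alpha_s\Big(L_A|A\rangle\langle A|+L_B|B\rangle\langle B|\Big)\right]v,$$

with $L_A=\ln(s_{12}s_{34}/s_{13}s_{24})$ and $L_B=\ln(s_{14}s_{23}/s_{13}s_{24})$. This matrix is real, and it turns $A'$ by a known angle whenever $L_A\ne0$. The same rotation must be included when a hard Z sample is used in place of $A'$ or $B'$.

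Now let $h_a$ and $h_b$ be the hadron distributions obtained by fragmenting the strings of $a$ and $b$ independently. The no-CR generators used at LEP set $p_A=p_{A'}=h_a$ and $p_B=p_{B'}=h_b$.

**Result 3.** This prescription is compatible with (H) only if every class satisfies

$$\frac{h_a(G)}{h_b(G)}\le\frac{1+s}{1-s}=17+12\sqrt2\simeq34\qquad(N=3).\tag{7}$$

*Proof.* Equation (4) gives $(1-s)\sqrt{h_a}\le c\sqrt{h_b}$, and $c^2=(1-s)(1+s)$. ∎

String fragmentation respects no such limit. To see this explicitly, let each string emit hadrons independently, with $\rho$ per unit rapidity. Label a direction by $w=\tan(\vartheta/2)e^{i\psi}$. The string $(ij)$ then has the antenna density [13]

$$\frac\rho{2\pi}\left|\frac1{w-w_i}-\frac1{w-w_j}\right|^2d^2w.$$

Close to $w_1$, the leading difference between the densities of $a$ and $b$ is proportional to

$$\frac{1}{|w-w_1|^{2}}\,\mathrm{Re}\left[(w-w_1)\left(\frac1{w_1-w_2}-\frac1{w_1-w_4}\right)\right],$$

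which takes both signs. In a region with mean hadron numbers $\nu_a$ and $\nu_b$, the class with exactly $k$ hadrons has

$$h_a/h_b=e^{\nu_b-\nu_a}(\nu_a/\nu_b)^k.\tag{8}$$

Hence both $h_a/h_b$ and $h_b/h_a$ are unbounded, and (7) fails for any four distinct directions.

The failure is not confined to rare events. At threshold take $(w_1,w_2,w_3,w_4)=(t,-1/t,1/t,-t)$, so that jets 1 and 4 form an angle $4\arctan t$. Consider the band $2t<|w|<1/(2t)$. Expanding in powers of $w$ and averaging over $\psi$, the density per unit $\ln|w|$ is

- $\rho\,[1+\sum_{k\ge1}t^{2k}(|w|^{2k}+|w|^{-2k})]$ for each string of $a$;
- $4\rho\sum_{k\,\rm odd}t^{2k}|w|^{\pm2k}$ for the two strings of $b$.

Integration over the band gives

$$\nu_a=2\rho\ln\frac{1-4t^4}{3t^2},\qquad\nu_b=2\rho\ln\frac{5(1-4t^4)}{3(1+4t^4)}.$$

Take $\rho=2$ for illustration. At $t=1/4$ (an angle of 56°), $\nu_a=6.63$ and $\nu_b=1.92$. The ratio (8) then exceeds 34 for every $k\ge7$, and these classes hold 49% of the events of topology $a$.

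At small angles no assumption about Z decays is needed. For the two Poisson distributions, the sum in (5) is $\exp[-(\sqrt{\nu_a}-\sqrt{\nu_b})^2/2]$. It equals 0.326 at $t=1/5$ (45°), already below 1/3, and tends to zero with $t$. There the two W bosons cannot hadronize independently in both $A$ and $B$.

## 4 Analysis of reconnection probabilities

A string model chooses a topology and then fragments it. The models considered here have the following property.

**(S)** Each of the four states gives a finite mixture $p_v=\sum_\tau\pi_\tau(v)\,h_\tau$, with $h_\tau$ independent of $v$. For each topology $\tau$ there are classes $G_k$ such that $h_\sigma(G_k)/h_\tau(G_k)\to0$ for all $\sigma\ne\tau$.

Equation (8) verifies the second condition for $a$ and $b$. It requires only that the topologies can be told apart in the tails of the distributions, not in a typical event.

The reconnection probabilities are $P_A=1-\pi_a(A)$ and $P_B=1-\pi_b(B)$ for W pairs, and $P_A'=1-\pi_a(A')$ and $P'_B=1-\pi_b(B')$ for Z decays. Let $R=\pi_a(B)\le P_B$, and write $\theta=\arcsin\sqrt P$ for each probability.

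**Result 4.** Under (H) and (S),

$$\left|P_A-s^2P_A'-c^2(1-R)\right|\le2sc\,\min\left\{\sqrt{P_A'(1-R)},\ \sqrt{R(1-P_A')}\right\},\tag{9}$$

$$\theta_A+\theta_B\ge\alpha,\qquad\theta_A'+\theta_B'\ge\alpha,\qquad|\theta_A-\theta_A'|\le\alpha.\tag{10}$$

If $a$ and $b$ are the only topologies, then $R=P_B$ and

$$P_A+P_B=P_A'+P_B'.\tag{11}$$

In that case (9) and (11) are also sufficient for the four probabilities to be compatible with (H).

*Proof.* A real symmetric matrix on the plane is fixed by its expectation values in $A$, $B$ and $A'$. Define $M_\tau$ by $\langle v|M_\tau|v\rangle=\pi_\tau(v)$ for these three states. Comparing expectation values gives

$$\sum_\tau M_\tau=\mathbb 1,\qquad\mathrm{Re}\,E(G)=\sum_\tau h_\tau(G)M_\tau.\tag{12}$$

Divide the second equation by $h_\tau(G)$ and take the limit along the classes of (S). Since $\mathrm{Re}\,E\ge0$, this shows that $M_\tau\ge0$. The same limit shows that $\pi_\tau(B')=\langle B'|M_\tau|B'\rangle$.

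In the basis $(A',B)$, the matrix $M=\mathbb 1-M_a$ has diagonal entries $P_A'$ and $1-R$, and some off-diagonal entry $x$. Thus

$$P_A=s^2P_A'+c^2(1-R)+2sc\,x.$$

The condition $0\le M\le\mathbb 1$ is equivalent to $x^2\le P_A'(1-R)$ and $x^2\le R(1-P_A')$. This is (9).

Next let unit vectors $u,v$ have expectation values $\sin^2\beta$ and $\sin^2\gamma$ in $M$, with $\beta,\gamma\in[0,\pi/2]$. By the Cauchy–Schwarz inequality,

$$|\langle u|v\rangle|\le|\langle u|M|v\rangle|+|\langle u|\mathbb 1-M|v\rangle|\le\cos(\beta-\gamma).$$

For $(u,v)=(A,B)$ the overlap is $c$, while $\beta=\theta_A$ and $\gamma\ge\pi/2-\theta_B$. This gives the first inequality in (10). The second follows in the same way from $|\langle A'|B'\rangle|=c$, and the third from $\langle A|A'\rangle=s$.

Equation (11) equates the traces of $M$ in the two orthonormal bases. Conversely, given (9) and (11), the matrix $M$ built above satisfies $0\le M\le\mathbb 1$. Then $E=h_a(\mathbb 1-M)+h_bM$ obeys (H) and reproduces all four probabilities. ∎

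Result 4 has three main consequences.

**Reconnection has a minimum rate.** Combining (10) with $P_A+P_B=1-\cos(\theta_A+\theta_B)\cos(\theta_A-\theta_B)$ gives

$$\frac{P_A+P_B}2\ge\frac{1-s}2=\frac12-\frac{\sqrt2}3=2.86\%.\tag{13}$$

This holds at all angles and for any number of gluons. If $P_B\le P_A$, as one expects when $b$ is the shorter topology, the bound applies to $P_A$ alone. If $B$ never turns into $a$, then (9) becomes an equality,

$$P_A=\frac19+\frac89P_A'.\tag{14}$$

In such a model the colour-counting value 1/9 is a lower limit.

The limit taken in (S) is not essential. With two topologies, suppose only that one class has $h_b\le\epsilon h_a$ and another has $h_a\le\epsilon h_b$, with $\epsilon<1$. Equation (12) then confines the eigenvalues of $M_a$ to $[-\epsilon/(1-\epsilon),\,1/(1-\epsilon)]$. The matrix $|A\rangle\langle A|-|B\rangle\langle B|$ has eigenvalues $\pm s$, so

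$$P_A+P_B\ge1-s\,\frac{1+\epsilon}{1-\epsilon}.$$

This is positive for $\epsilon<1/34$.

**Z decays limit the rate from above.** If $P_A'=0$, then (10) gives $P_A\le1/9$. In general $P_A'\ge f(P_A)$, where $f$ vanishes for $P\le c^2$ and otherwise

$$f(P)=s^2P+c^2(1-P)-2sc\sqrt{P(1-P)}.$$

This function is convex, so the inequality survives averaging over events. The LEP best fit $\langle P_A\rangle=0.51$ therefore requires $\langle P_A'\rangle\ge0.19$. This average is over gluon-splitting states with the parton directions of the WW sample, not over all Z decays.

**Strings must sometimes get longer.** Suppose that neither $B$ nor $B'$ ever turns into the longer topology $a$. The positive matrix $M_a$ then annihilates two independent vectors, so $M_a=0$ and $P_A=1$. A model that only shortens strings must therefore reconnect every such event.

Table 2 collects the outcome for the usual prescriptions.

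*Table 2. Prescriptions incompatible with (H), for four-quark states and under condition (S).*

| Prescription | Relation violated |
|---|---|
| No reconnection | (13) |
| Reconnection only between W bosons (skI, skII as used at LEP) | (10), and (11) for any non-zero rate |
| Only shortening, with $P_A<1$ [6] | $M_a=0$, shown above |
| Daughters of a gluon never form a singlet [9, 14], imposed as an exact rule ($P_A'=P_B'=0$) | (10) |

Consistent models exist, and the bounds are sharp. Take $M_a=|v(\chi)\rangle\langle v(\chi)|$ and $M_b=\mathbb 1-M_a$. Then

$$P_A=P_B'=\sin^2(\alpha-\chi),\qquad P_B=P_A'=\sin^2\chi.$$

For $0\le\chi\le\alpha$ this saturates the first two bounds in (10), and $\chi=\alpha/2$ saturates (13). Small negative $\chi$ saturates the third bound.

## 5 The particle flow for collinear jets

When $q_1$ and $\bar q_4$ are parallel, the WW distribution is fixed completely and condition (S) is not needed.

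**Result 5.** For parallel $q_1$ and $\bar q_4$, and for soft hadrons away from that direction,

$$p_{WW}=\tfrac19\,p_{2\rm jet}+\tfrac89\,p_{3\rm jet}.\tag{15}$$

Here $p_{2\rm jet}$ refers to the event $q_3\bar q_2$, and $p_{3\rm jet}$ to $q_3g\bar q_2$ with the gluon along the pair.

*Proof.* Two sources on one trajectory couple to the colour field only through $T_1+T_4$. The projector $\Pi$ on their singlet is therefore conserved and commutes with $E(G)$. Since $\Pi B=B$ and $\Pi A'=0$, it follows that $\langle A'|E|B\rangle=0$, and so $p_A=c^2p_B+s^2p_{A'}$. In $B$ the pair is neutral and decouples. In $A'$ it is an octet source, that is, a gluon. ∎

The weights in (15) are those of [4]. The result shows that they survive non-perturbative evolution. Any further reconnection in this limit must already be present in ordinary three-jet events with the same veto on harder gluons.

Let $W_{ij}$ be the particle flow of one string and $\Sigma=W_{3g}+W_{g2}$. Parametrize the three-jet flow as $W_{32}+\frac r2(\Sigma-W_{32})$. Independent strings correspond to $r=2$, and perturbative soft gluons to $r=9/4$ [13]. Equation (15) gives

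$$n_{WW}-n_{\rm no\,CR}=\left(1-\frac{4r}9\right)(W_{32}-\Sigma).$$

For $r=2$ the shift is one ninth of that of complete reconnection. For $r=9/4$ it vanishes, although one event in nine is still a two-jet event. A null result in the mean particle flow therefore does not imply the absence of CR. The distribution of the interjet multiplicity keeps information that its mean loses.

## 6 Events with more than two strings

The minimum rate grows quickly with the number of strings, which is relevant to hadron colliders. Let $m$ quark–antiquark pairs start from a region small on the hadronic scale, and suppose that (S) holds for all their colour states. Each $\pi_\tau(v)$ is then a limit of non-negative quadratic forms. Hence $\pi_\tau(v)=\langle v|M_\tau|v\rangle$, with $M_\tau\ge0$ and $\sum_\tau M_\tau=\mathbb 1$.

**Result 6.** Averaged over the $m!$ initial pairings $\sigma$, the reconnection probability satisfies the sharp bound

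$$\bar P\ge1-g^2,\qquad g=\frac1{m!}\sum_{\lambda\vdash m}d_\lambda^2\prod_{(i,j)\in\lambda}\left(1+\frac{j-i}N\right)^{1/2}.\tag{16}$$

Here $d_\lambda$ is the dimension of the representation $\lambda$ of the permutation group, and diagrams with more than $N$ rows do not contribute.

*Proof.* The Gram matrix of the pairings is $\mathcal G_{\sigma\tau}=N^{{\rm cycles}(\sigma^{-1}\tau)-m}$. Its eigenvalues are $\prod_{(i,j)\in\lambda}(1+(j-i)/N)$, with multiplicities $d_\lambda^2$ [15]. By symmetry, every diagonal entry of $\sqrt{\mathcal G}$ equals $g$.

The rest is the standard argument for the square-root measurement [16]. Put $D=\sum_\sigma|\sigma\rangle\langle\sigma|$. Then $\langle\sigma|D^{-1/2}|\sigma\rangle=(\sqrt{\mathcal G})_{\sigma\sigma}=g$, and the Cauchy–Schwarz inequality gives $|\sigma\rangle\langle\sigma|\le g\sqrt D$. Therefore

$$\sum_\sigma\langle\sigma|M_\sigma|\sigma\rangle\le g\,\mathrm{Tr}\sqrt D=m!\,g^2.$$

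Equality holds for $M_\sigma=D^{-1/2}|\sigma\rangle\langle\sigma|D^{-1/2}$. ∎

Table 3 gives the first values. Since $g^2\le{\rm rank}\,\mathcal G/m!\le N^{2m}/m!$, the bound tends to one at large $m$.

*Table 3. Minimum mean reconnection probability for $N=3$.*

| $m$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| $1-g^2$ | 2.86% | 8.7% | 18.0% | 30.4% |

## 7 Conclusions

If hadronization acts unitarily on the colour of the partons, independent string fragmentation cannot be exact. In string models the reconnection probability, averaged over the two pairings, is at least 2.86%. It is at least 1/9 for one pairing if the other is stable.

Reconnection in W pairs cannot be adjusted separately from reconnection in Z decays. The two obey the sum rule (3), three Z samples determine the WW distribution, and the rate preferred at LEP requires at least 19% in the corresponding Z states.

These results are theoretical. They do not raise the significance of the LEP signal or narrow its interval for $k_I$. They rest on (H), whose corrections of order $\alpha_s(\Gamma_W)$ and $\Lambda/\Gamma_W$ may shift the numbers appreciably, and the bounds on reconnection probabilities also need (S).

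A direct test of (3) and (6) needs flavour- and charge-tagged four-jet samples with a veto on further gluons. This is a task for a high-luminosity $e^+e^-$ collider running at the Z pole and above the W pair threshold.
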